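\documentclass[letterpaper]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{hyperref}

\title{A short proof that symmetric cubical sets model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cube}[1]{[\![#1]\!]}
\newcommand{\sSet}{s\mathbf{Set}}
\newcommand{\qSet}{q\mathbf{Set}}
\newcommand{\qsSet}{q_\Sigma\mathbf{Set}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\qsigma}{\mathscr{Q}_\Sigma}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
  We give a short proof of Isaacson's theorem that symmetric cubical
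  sets carry a model structure lifted from, and Quillen equivalent to,
  Cisinski's model structure on cubical sets.  The proof contracts two
  families of comma categories, using two explicit natural
  transformations for each.  It needs no skeletal filtration, no
  gluing lemma and no tensor product of presheaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
By a theorem of Cisinski \cite{cisinski}, the category $\qSet$ of
presheaves on the box category $\QQ$ is a model for homotopy types.
Its tensor product is not symmetric.  To repair this, Isaacson
\cite{isaacson} enlarged $\QQ$ to a site $\qsigma$ with permutations
and a noncommutative conjunction.  His main theorem lifts Cisinski's
model structure to the category $\qsSet$ of presheaves on $\qsigma$,
along the adjunction
\begin{equation*}
  i_! : \qSet \rightleftarrows \qsSet : i^\ast
\end{equation*}
induced by the inclusion $i:\QQ\to\qsigma$.  That theorem, and the
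fact that the adjunction is a Quillen equivalence, follow formally
from three assertions:
\begin{enumerate}
\item $i_!$ preserves monomorphisms and the boundaries of cubes.
\item The unit $X\to i^\ast i_!X$ is a weak equivalence.
\item $i^\ast$ preserves and reflects weak equivalences.
\end{enumerate}

In \cite[\S\S4--5]{isaacson}, assertion (1) comes from a base-change
theorem for skeleta, after a case-by-case verification that $\qsigma$
is an Eilenberg--Zilber category.  Assertion (2) is proved by
induction over skeleta, with homotopy pushouts and a limiting
argument.  Assertion (3) uses a theory of homotopies built on Day
convolution.  Campion \cite{campion} has since simplified the
verification of the Eilenberg--Zilber property for cubical sites.  For
sites that are subcategories of $\mathbf{Set}$, Doherty \cite{doherty}
presents boundaries directly as coequalizers and proves a stronger
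form of (2), valid in the cubical Joyal model structure, by a
transfinite sequence of open box fillings.  In both Isaacson's and
Doherty's arguments the unit is analyzed cell by cell.  (The recent
model structure of Arakawa \cite[\S5.1]{arakawa} concerns a smaller
site.)

Here we obtain (1) and (2) from one observation.  The $m$-cubes of
$i_!X$ are by definition the components of a certain category, and
each component contains a normal form.  \emph{The two steps that
reduce an object to its normal form are natural transformations.}
Uniqueness of the normal form gives (1).  Naturality shows that the
components are contractible, and these components are exactly the
comma categories needed to deduce (2) from (3) by Quillen's Theorem~A.
The only fact about degenerate cubes we need is the classical
Eilenberg--Zilber lemma for $\QQ$, whose short proof we include.

The other ingredients are known.  We take active maps and the
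active--face factorization from \cite[\S2]{doherty}.  The cubes of a
left Kan extension are also described by pairs in \cite{doherty}, and
we claim no novelty for the normal form as a statement about sets.
For (3) we follow Isaacson, and behind him Grothendieck and
Maltsiniotis \cite{maltsiniotis}, in showing that $i$ is aspherical;
but we carry out his contraction by conjunction directly in the comma
category.  The final transfer step is that of \cite{isaacson}; see
\cite{dch} for a general form of it.

Section \ref{section:site} describes the sites and Section
\ref{section:kan} analyzes $i_!$.  Section \ref{section:model} proves
the main theorem and the Quillen equivalences
\cite[Theorems 5.17 and 5.18]{isaacson}.  Beyond elementary facts
about nerves and model categories, we assume three results, all of
which Isaacson also assumes: Cisinski's theorem for $\QQ$, Theorem~A,
and Kan's transfer theorem.  No result of \cite{isaacson} is used.  We
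do not revisit its later results on monoidal structures, regularity
and enrichments.

\section{The cubical sites}\label{section:site}

\begin{definition}[{\cite[\S3.1]{isaacson}}]
  The category $\qsigma$ has objects $\cube{n}$, $n\ge 0$.  A map
  $f:\cube{m}\to\cube{n}$ is a tuple $(f_1,\dotsc,f_n)$ in which each
  entry is either a \emph{constant} $0$ or $1$, or a nonempty ordered
  word $x_{j_1}\wedge\dotsb\wedge x_{j_r}$ in the symbols
  $x_1,\dotsc,x_m$.  No symbol may occur twice in the tuple.  To form
  $gf$, substitute $f_j$ for $x_j$ in $g$ and simplify by the rules
  \begin{equation*}
    1\wedge w = w = w\wedge 1, \qquad 0\wedge w = 0 = w\wedge 0.
  \end{equation*}
  The \emph{box category} $\QQ$ is the subcategory of those maps whose
  nonconstant entries are single symbols, with increasing indices.
\end{definition}

A \emph{cubical set} is a presheaf on $\QQ$.  For a presheaf $X$ on
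either site we write $X_n$ for its set of $n$-cubes, and we let maps
act on the right.  The representable presheaves are $\square^n$ and
$\square^n_\Sigma$.  Their \emph{boundaries} $\partial\square^n$ and
$\partial\square^n_\Sigma$ consist of the maps having a constant
entry.  These are also the maps that factor through some $\cube{k}$
with $k<n$, since fewer than $n$ symbols cannot fill $n$ entries.  The
\emph{cap} $\sqcap^n_{j,\varepsilon}\subseteq\square^n$ consists of
the maps $f$ having a constant entry $f_k$ with
$(k,f_k)\ne(j,\varepsilon)$.

\begin{definition}
  A map of $\qsigma$ is \emph{active} if it has no constant entry.  A
  \emph{projection} is an active map of $\QQ$.  A \emph{face} is a map
  of $\QQ$ in which every symbol of the source occurs.
\end{definition}

Composing on the left with a projection deletes entries from a tuple,
and composing with a face inserts constants.  Hence faces are
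monomorphisms, and we have:
\begin{enumerate}
\item[(F1)] If $a$ is active and $\sigma$ is a projection, then
  $\sigma a$ is active.
\item[(F2)] Each map of $\qsigma$ is uniquely of the form $f=\delta a$
  with $\delta$ a face and $a$ active.  If $f$ lies in $\QQ$, then $a$
  is a projection.
\end{enumerate}
Indeed, in (F2) the face $\delta$ records the constant entries of $f$,
and $a$ lists the others.

\section{The structure of left Kan extensions}\label{section:kan}

Let $X$ be a cubical set.  A cube of $X$ is \emph{nondegenerate} if it
is not of the form $v\sigma$ with $\sigma$ a nonidentity projection.
We begin with the cubical case of the Eilenberg--Zilber lemma, with
its usual proof (compare \cite[\S II.3]{gz}).

\begin{lemma}\label{lemma:ez}
  Each cube of $X$ is uniquely of the form $v\sigma$ with $v$
  nondegenerate and $\sigma$ a projection.
\end{lemma}
\begin{proof}
  Existence holds because nonidentity projections lower dimension.
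  Suppose $v\sigma=w\tau$ are two such expressions.  Let $s$ be the
  section of $\sigma$ that inserts $0$ in the coordinates $\sigma$
  deletes, so that $v=w\tau s$.  As $v$ is nondegenerate, (F2) shows
  that $\tau s$ is a face.  Thus $\tau$ keeps every coordinate that
  $\sigma$ keeps.  By symmetry $\sigma=\tau$, and then
  $v=w\sigma s=w$.
\end{proof}

\begin{definition}
  For $m\ge 0$, let $\CC_m(X)$ be the following category.  An object
  is a pair $(u,f)$ with $u\in X_n$ and $f:\cube{m}\to\cube{n}$ in
  $\qsigma$, for some $n$.  An arrow $(u,f)\to(u',f')$ is a map $g$ of
  $\QQ$ with $u=u'g$ and $f'=gf$.  We call $(u,f)$ \emph{reduced} if
  $u$ is nondegenerate and $f$ is active.
\end{definition}

The colimit formula for a left Kan extension reads
\begin{equation}\label{eq:kan}
  (i_!X)_m=\pi_0\,\CC_m(X).
\end{equation}
Writing $[u,f]$ for the component of $(u,f)$, we have $[u,f]h=[u,fh]$,
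and the unit $\eta_X:X\to i^\ast i_!X$ sends $u$ to $[u,\id]$.

We call a category \emph{contractible} if the realization of its nerve
is.  Recall that a natural transformation induces a homotopy of maps
of nerves.

\begin{proposition}\label{prop:key}
  Each component of $\CC_m(X)$ is contractible and contains exactly
  one reduced pair.
\end{proposition}
\begin{proof}
  Given $c=(u,f)$, write $f=\delta a$ as in (F2), and then
  $u\delta=v\sigma$ as in Lemma \ref{lemma:ez}.  Put $Ac=(u\delta,a)$
  and $Rc=(v,\sigma a)$.  We obtain arrows
  \begin{equation}\label{eq:zigzag}
    c \xleftarrow{\ \delta\ } Ac \xrightarrow{\ \sigma\ } Rc.
  \end{equation}
  The pair $Rc$ is reduced by (F1), and $Rc=c$ if $c$ is reduced.

  Let $g:c\to c'$ be an arrow, and mark the data attached to $c'$ with
  primes.  Factor $g\delta=\kappa\tau$ with $\kappa$ a face and $\tau$
  a projection.  Then $f'=\kappa(\tau a)$, so (F1) and (F2) give
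  $\delta'=\kappa$ and $a'=\tau a$.  Next,
  \begin{equation*}
    v\sigma=u\delta=u'g\delta=u'\delta'\tau=v'(\sigma'\tau),
  \end{equation*}
  so Lemma \ref{lemma:ez} gives $v=v'$ and $\sigma=\sigma'\tau$.
  Thus $\tau$ is an arrow $Ac\to Ac'$, and
  \begin{equation*}
    g\delta=\delta'\tau,\qquad \sigma=\sigma'\tau,\qquad Rc=Rc'.
  \end{equation*}
  Since $\delta'$ is monic, the first equation determines $\tau$, so
  setting $Ag=\tau$ makes $A$ a functor.  Setting $Rg=\id$ makes $R$ a
  functor that is constant on each component.  The first two equations
  now say that \eqref{eq:zigzag} is natural in $c$.

  Hence the identity of each component is homotopic to a constant
  functor.  The value of that functor is reduced, and it is the only
  reduced pair in the component because $R$ fixes reduced pairs.
\end{proof}

\begin{corollary}\label{cor:mono}
  The functor $i_!$ preserves monomorphisms.  Up to isomorphism, it
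  takes $\partial\square^n\to\square^n$ to
  $\partial\square^n_\Sigma\to\square^n_\Sigma$.
\end{corollary}
\begin{proof}
  Let $X\subseteq X'$.  If $v$ is a cube of $X'$ and $v\sigma$ lies in
  $X$ for a projection $\sigma$, then $v$ lies in $X$, since $\sigma$
  has a section.  So a reduced pair for $X$ is also reduced for $X'$,
  and $i_!X\to i_!X'$ is injective by \eqref{eq:kan} and Proposition
  \ref{prop:key}.

  The canonical isomorphism $i_!\square^n\cong\square^n_\Sigma$ sends
  $[u,f]$ to $uf$.  It identifies the subobject $i_!\partial\square^n$
  with the set of composites $uf$ in which $u$ has a constant entry.
  By (F2), this is $\partial\square^n_\Sigma$.
\end{proof}

\section{Symmetric cubical sets model spaces}\label{section:model}

\subsection{Homotopical background}
A functor between small categories is a \emph{Thomason equivalence} if
its nerve is a weak equivalence.  A map $X\to Y$ of presheaves on a
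small category $\mathscr{A}$ is an \emph{$\infty$-equivalence} if the
functor $\mathscr{A}\downarrow X\to\mathscr{A}\downarrow Y$ between
categories of elements is a Thomason equivalence.

Reading $\wedge$ as the minimum in $\{0<1\}$ and taking nerves gives a
functor $\qsigma\to\sSet$ with $\cube{n}\mapsto\Delta[1]^n$.  Let
$|{-}|_\Sigma:\qsSet\to\sSet$ be its cocontinuous extension, and let
$|{-}|:\qSet\to\sSet$ be that of its restriction to $\QQ$.  Both are
left adjoints.

These are the three results we assume.

\begin{theorem}[{Cisinski \cite[Th\'eor\`eme 8.4.38]{cisinski}; see also
    \cite{jardine}}]\label{theorem:cisinski}
  There is a proper model structure on $\qSet$ whose cofibrations are
  the monomorphisms and whose weak equivalences are the
  $\infty$-equivalences.  It is cofibrantly generated by
  \begin{equation*}
    I_0=\{\partial\square^n\to\square^n\mid n\ge 0\},\qquad
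    J_0=\{\sqcap^n_{j,\varepsilon}\to\square^n\mid
    1\le j\le n,\ \varepsilon=0,1\},
  \end{equation*}
  and $|{-}|:\qSet\to\sSet$ is a left Quillen equivalence.
\end{theorem}

\begin{theorem}[{Quillen's Theorem A \cite[\S1]{quillen}}]\label{theorem:a}
  A functor $F:\mathscr{A}\to\mathscr{B}$ between small categories is
  a Thomason equivalence if $F\downarrow b$ is contractible for all
  $b\in\mathscr{B}$, or if $b\downarrow F$ is contractible for all
  $b\in\mathscr{B}$.
\end{theorem}

\begin{theorem}[{Kan; see \cite[Theorem 11.3.2]{hirschhorn}}]\label{theorem:transfer}
  Let $\mathscr{M}$ be a model category cofibrantly generated by $I_0$
  and $J_0$, let $\mathscr{N}$ be a presheaf category, and let
  $F:\mathscr{M}\to\mathscr{N}$ have a right adjoint $U$.  Suppose $U$
  takes relative $FJ_0$-cell complexes to weak equivalences.  Then
  $FI_0$ and $FJ_0$ cofibrantly generate a model structure on
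  $\mathscr{N}$ in which $p$ is a weak equivalence or fibration
  exactly when $Up$ is.
\end{theorem}

The smallness hypothesis of the transfer theorem is omitted because
every object of a presheaf category is small.

\subsection{Asphericity}
An object of $i\downarrow\cube{n}$ is a map $f:\cube{m}\to\cube{n}$ of
$\qsigma$.  An arrow $f\to f'$ is a map $g:\cube{m}\to\cube{m'}$ of
$\QQ$ with $f=f'g$.

\begin{lemma}\label{lemma:aspherical}
  The category $i\downarrow\cube{n}$ is contractible for all $n\ge 0$.
\end{lemma}
\begin{proof}
  For $n=0$ the category is $\QQ$, which has the terminal object
  $\cube{0}$.  For $n>0$, define endofunctors $D$ and $Z$ by
  \begin{align*}
    Df&=(f_1,\dotsc,f_{n-1},f_n\wedge x_{m+1}):\cube{m+1}\to\cube{n},&
    Dg&=(g_1,\dotsc,g_{m'},x_{m+1}),\\
    Zf&=(f_1,\dotsc,f_{n-1},0):\cube{m}\to\cube{n},&
    Zg&=g.
  \end{align*}
  The faces $e^\varepsilon=(x_1,\dotsc,x_m,\varepsilon)$ satisfy
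  $(Df)e^1=f$, $(Df)e^0=Zf$ and $(Dg)e^\varepsilon=e^\varepsilon g$.
  They therefore give natural transformations $\id\to D\leftarrow Z$.
  Since $Z$ factors through $i\downarrow\cube{n-1}$, which is
  contractible by induction, the identity is null-homotopic.
\end{proof}

\begin{proposition}\label{prop:comparison}
  The functor $i^\ast$ preserves and reflects $\infty$-equivalences,
  and $\eta_X:X\to i^\ast i_!X$ is an $\infty$-equivalence for every
  cubical set $X$.
\end{proposition}
\begin{proof}
  For $Y\in\qsSet$, let
  $\alpha_Y:\QQ\downarrow i^\ast Y\to\qsigma\downarrow Y$ be the
  inclusion, which is natural in $Y$.  Given $y\in Y_n$, an object of
  $\alpha_Y\downarrow y$ consists of a map $f:\cube{m}\to\cube{n}$ of
  $\qsigma$ together with the cube $yf$.  So
  $\alpha_Y\downarrow y\cong i\downarrow\cube{n}$.  By Lemma
  \ref{lemma:aspherical} and Theorem \ref{theorem:a}, $\alpha_Y$ is a
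  Thomason equivalence.  This proves the first claim.

  Now let $\beta$ be the composite
  \begin{equation*}
    \QQ\downarrow X\xrightarrow{\ \QQ\downarrow\eta_X\ }
    \QQ\downarrow i^\ast i_!X\xrightarrow{\ \alpha_{i_!X}\ }
    \qsigma\downarrow i_!X,
    \qquad u\mapsto[u,\id].
  \end{equation*}
  Given $y\in(i_!X)_m$, an object of $y\downarrow\beta$ is a pair
  $(u,f)$ with $[u,f]=y$, and the arrows are those of $\CC_m(X)$.
  That is, $y\downarrow\beta$ is the component $y$ of $\CC_m(X)$.  By
  Proposition \ref{prop:key} and Theorem \ref{theorem:a}, $\beta$ is a
  Thomason equivalence.  By two-out-of-three, so is
  $\QQ\downarrow\eta_X$.
\end{proof}

\subsection{The model structure and the Quillen equivalences}
What remains is formal.

\begin{theorem}[Isaacson]\label{theorem:main}
  There is a proper, cofibrantly generated model structure on $\qsSet$
  whose weak equivalences are the $\infty$-equivalences and whose
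  fibrations are the maps $p$ such that $i^\ast p$ is a fibration.
  Its generating cofibrations and generating acyclic cofibrations are
  \begin{equation*}
    I=\{\partial\square^n_\Sigma\to\square^n_\Sigma\mid n\ge 0\},\qquad
    J=\{i_!{\sqcap^n_{j,\varepsilon}}\to\square^n_\Sigma\mid
    1\le j\le n,\ \varepsilon=0,1\}.
  \end{equation*}
\end{theorem}
\begin{proof}
  We have $J=i_!J_0$, and $I=i_!I_0$ by Corollary \ref{cor:mono}.  The
  restriction $i^\ast$ preserves all limits and colimits, hence also
  monomorphisms.  Each map of $i^\ast i_!J_0$ is thus a monomorphism
  by Corollary \ref{cor:mono}, and it is an $\infty$-equivalence
  because $\eta$ is a natural $\infty$-equivalence.  So $i^\ast$ takes
  the maps of $J$, and therefore all relative $J$-cell complexes, to
  acyclic cofibrations.  Theorem \ref{theorem:transfer} supplies the
  model structure, and Proposition \ref{prop:comparison} identifies
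  its weak equivalences with the $\infty$-equivalences.

  Every cofibration is a retract of a relative $I$-cell complex, so is
  a monomorphism.  Thus $i^\ast$ preserves cofibrations and pushouts
  as well as fibrations and pullbacks.  As it also preserves and
  reflects weak equivalences, $\qsSet$ inherits left and right
  properness from $\qSet$.
\end{proof}

\begin{theorem}[Isaacson]\label{theorem:equivalences}
  There is a natural isomorphism $|i_!X|_\Sigma\cong|X|$, and both
  $i_!:\qSet\to\qsSet$ and $|{-}|_\Sigma:\qsSet\to\sSet$ are left
  Quillen equivalences.
\end{theorem}
\begin{proof}
  The functor $i_!$ is left Quillen by construction.  A map
  $h:i_!X\to Y$ has adjoint $i^\ast h\circ\eta_X$, and by Proposition
  \ref{prop:comparison} one of these is an $\infty$-equivalence if and
  only if the other is.  So $i_!$ is a left Quillen equivalence.

  The functors $|i_!({-})|_\Sigma$ and $|{-}|$ are cocontinuous and
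  agree on $\QQ$, so they are isomorphic.  Hence $|{-}|_\Sigma$ takes
  $I$ to the cofibrations $|I_0|$ and $J$ to the acyclic cofibrations
  $|J_0|$, and it is left Quillen.  It is a Quillen equivalence by
  Theorem \ref{theorem:cisinski} and the two-out-of-three property of
  Quillen equivalences \cite[Corollary 1.3.15]{hovey}.
\end{proof}

\begin{remark}
  The site $\qsigma$ entered the proof of Theorem \ref{theorem:main}
  only through (F1), (F2) and the functors $D$ and $Z$.  These are
  available in any subcategory of $\mathbf{Set}$ on the objects
  $\{0,1\}^n$ that contains $\QQ$ and
  $\wedge:\{0,1\}^2\to\{0,1\}$ and is closed under products of maps;
  the entries of a map are then its coordinate functions.  Theorem
  \ref{theorem:main} and the statement that $i_!$ is a left Quillen
  equivalence therefore hold for every such site, with the same proof,
  if the boundary of a cube is defined by the presence of a constant
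  entry.  Symmetries, reversals and diagonals may be present or not.
  Compare the induced model structures of \cite{doherty}.
\end{remark}

\end{document}
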